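\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{RV Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Rodriguez Villegas' question on higher regulators]
{A case of Rodriguez Villegas' question\\ on higher regulators}
\author{Claude}
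\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field. Lehmer's conjecture asks for an absolute lower bound on the $1$-norm of the logarithmic embedding of a non-torsion unit of $F$. In 2002 Rodriguez Villegas asked whether Borel's regulator on $K_{2m-1}(F)$ obeys such a bound, and how its minimum depends on $F$. We answer this for classes given by $N$ polylogarithm symbols of bounded height, with arbitrary integer coefficients. For $m\ge3$ the regulator is much larger than the analogy with units suggests. Namely, its $1$-norm is at least $c\,[F:\Q]\,D^{1/N}$, where $D$ is the degree of the class over the maximal abelian extension of $\Q$. The exponent is optimal up to a factor of $2$ for $m=3$ and $N$ even. For $m=2$ the bound holds without the last factor, and fails with it.
\end{abstract}
\maketitle

\section{Introduction}

In 2002 Fernando Rodriguez Villegas proposed two extensions of Lehmer's conjecture. His note appears as an appendix to the paper of Chinburg, Friedman and Sundstrom \cite{CFS}. The first extension replaces a unit by a wedge of units. The second replaces the units of a number field $F$ by the group $K_{2m-1}(F)$, which Borel's regulator \cite{Bo} maps onto a discrete subgroup of $\R^{\mathrm{Hom}(F,\C)}$.

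\begin{question}
Fix $m\ge2$. Is the $1$-norm of a non-zero vector of Borel's lattice, or of a non-zero wedge of $j$ such vectors, bounded below independently of $F$? How do these minima depend on $F$?
\end{question}

\noindent To write down elements of $K_{2m-1}(F)$ we use Zagier's formalism \cite{Za}. Let
\[
\LL_m(z):=\mathrm{Re}_m\Big(\sum_{s=0}^{m-1}\frac{2^sB_s}{s!}\log^s|z|\,\Li_{m-s}(z)\Big)\qquad\qquad(m\ge2),
\]
where the $B_s$ are the Bernoulli numbers and $\mathrm{Re}_m$ is the real part for odd $m$ and the imaginary part for even $m$. This function is continuous on $\PP^1(\C)$, is real analytic away from $0,1,\infty$, and vanishes at $0$ and $\infty$. Fix $\Qb\subset\C$ and let $G:=\Gal(\Qb/\Q)$. We call
\begin{equation}\label{xi}
\xi=\sum_{i=1}^N n_i[z_i]\qquad\qquad\big(n_i\in\Z,\ \ z_i\in\Qb\setminus\{0,1\}\big)
\end{equation}
a \emph{cycle of weight $m$} if, for all homomorphisms $\phi_1,\phi_2,\ldots\colon\Qb^*\to\Q$,
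\begin{align*}
\sum_i n_i\,\phi_1(z_i)\cdots\phi_{m-2}(z_i)\ z_i\wedge(1-z_i)&=0\quad\text{in }{\textstyle\bigwedge^2}(\Qb^*\otimes\Q),\\
\sum_i n_i\,\phi_1(z_i)\cdots\phi_{m-l}(z_i)\,\LL_l(\sigma z_i)&=0\qquad(2\le l<m,\ \sigma\in G).
\end{align*}
This is Zagier's inductive definition written out in full.\footnote{\ Nothing is lost by excluding the symbol $[1]$, as $\LL_m(1)$ is a fixed rational multiple of $\LL_m(-1)$.} For $m=2$ it says that $\xi$ lies in the Bloch group. If $F$ contains the $z_i$, set
\[
\LL_m(\sigma\xi):=\sum_i n_i\LL_m(\sigma z_i),\qquad\qquad l_m(\xi):=\big(\LL_m(\sigma\xi)\big)_{\sigma\colon F\to\C}.
\]
Beilinson and Deligne \cite{BD} and de Jeu \cite{dJ} proved that $l_m(\xi)$ is the suitably normalized Borel regulator of a class in $K_{2m-1}(F)\otimes\Q$. We let $D(\xi)$ be the degree of this class over the maximal abelian extension $\Qab$ of $\Q$. Explicitly, $D(\xi)$ is the index in $\Gal(\Qb/\Qab)$ of the group of $\tau$ such that $\LL_m(\sigma\tau\xi)=\LL_m(\sigma\xi)$ for all $\sigma\in G$.

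Siegel's units, which appear as an extremal example in \cite{CFS}, show what to expect. Let $p$ be a large prime, let $\varepsilon^p-\varepsilon+1=0$ and let $F:=\Q(\varepsilon)$. The logarithmic embedding of $\varepsilon$ has bounded $1$-norm. The symbol $[\varepsilon]$ is a cycle of weight $2$, and its regulator has $1$-norm of order $p$. The sum $p[\varepsilon]+[1-\varepsilon]$ is a cycle of weight $3$, and its regulator has $1$-norm of order $p^2$. Both cycles have $D(\xi)=p$ (see Lemma \ref{Siegel} below).

For wedges of units, cases of Rodriguez Villegas' conjecture were proved by Chinburg, Friedman and Sundstrom \cite{CFS} and by Amoroso and David \cite{AD}. For $m\ge2$, Borel's theorem gives a positive minimum for each $F$, but does not compare different fields. The lower bound for volumes of hyperbolic $3$-manifolds applies to those cycles of weight $2$ which come from manifolds. Jeon \cite{Je} and Garoufalidis and Jeon \cite{GJ} studied heights and degrees for the Dehn fillings of a fixed manifold, which give cycles of weight $2$ with fixed coefficients. Their work is the closest to ours that we know.

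Here we show that the growth seen in Siegel's example is a general phenomenon. We write $h$ for the absolute logarithmic Weil height.

\begin{maintheorem}
Let $m\ge3$, $N\ge1$ and $B>0$. There is a constant $c=c(m,N,B)>0$ with the following property. Let $F$ be any number field, and let $\xi=\sum_{i=1}^Nn_i[z_i]$ be a cycle of weight $m$ with $z_i\in F$, $h(z_i)\le B$ and arbitrary $n_i\in\Z$. If $l_m(\xi)\ne0$, then
\begin{equation}\label{main}
\|l_m(\xi)\|_1\ \ge\ c\,[F:\Q]\,D(\xi)^{1/N}.
\end{equation}
\end{maintheorem}

\noindent Thus the \emph{average} size of the regulator over all embeddings tends to infinity with $D(\xi)$. By the example above, this is false in weight $2$, while for units the average can even tend to $0$. The proof passes through the following result, which does include weight $2$. It says that the regulator is as large as the coefficients of $\xi$, once identities have been removed.

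\begin{theorem}\label{coeff}
Let $m\ge2$, and let $N$, $B$, $F$ and $\xi$ be as above. There is a cycle $\xi'=\sum_in_i'[z_i]$ of weight $m$, with $n_i'\in\Z$ and $l_m(\xi')=l_m(\xi)$, such that
\[
\|l_m(\xi)\|_1\ge c'\,[F:\Q]\,\max_i|n_i'|\qquad\qquad\big(c'=c'(m,N,B)>0\big).
\]
\end{theorem}

\begin{corollary}\label{wedge}
Let $\xi_1,\dots,\xi_j$ be cycles of weight $m\ge2$ formed with the same $N$ elements of $F$, all of height at most $B$. If $l_m(\xi_1)\wedge\cdots\wedge l_m(\xi_j)\ne0$, then its $1$-norm is at least $(c'[F:\Q])^j/(j!)^2$.
\end{corollary}

If the coefficients are bounded, no hypothesis on heights is needed.

\begin{theorem}\label{rigid}
Let $m\ge3$. Every cycle \eqref{xi} of weight $m$ satisfies $D(\xi)\le C$, where $C$ depends only on $m$ and $\sum_i|n_i|$.
\end{theorem}

\noindent In other words, Dehn surgery has no counterpart with fixed coefficients in weight $m\ge3$. Classes of large degree arise there only through roots of unity.

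We do not settle the RV Question for arbitrary classes, since our constants depend on $N$ and $B$. They come from compactness arguments and are not explicit. Nor do our results bear on Lehmer's conjecture itself.

To prove the Main Theorem we regard $(z_1,\dots,z_N)$ as a point moving on a variety $V$. The multiplicative relations among the $z_i$ and $1-z_i$ define a rational subspace, and along a sequence of points these subspaces converge to a real subspace $H$. The cycle conditions, recast in \S\ref{Poly}, make $H$ isotropic. In \S\ref{Iso} we show that an isotropic $H$ is transverse to $V$, unless $V$ has a fibration along which all the regulators are constant. In \S\ref{Equi} transversality makes the Galois orbits equidistribute, and we deduce that a regulator which is small on these orbits vanishes identically on $V$. In \S\ref{Proof} we apply this twice. In weight $m$ it bounds the coefficients of $\xi$ by the regulator. In weight $m-1$ it bounds $D(\xi)$ by the coefficients.

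Several of the ingredients are borrowed. Passing to a real limit of subgroups is the device of Habegger's bounded height theorem \cite{Ha}, applied to Dehn fillings in \cite{Je}. Real combinations of heights were used by K\"uhne \cite{Ku} and by DeMarco and Mavraki \cite{DM}. Isotropy in weight $2$ goes back to Neumann and Zagier \cite{NZ}, and our use of tame symbols is modelled on the theory of the $A$-polynomial \cite{CCGLS}. Lemma \ref{Ax} is an argument of Ax \cite{Ax}. Comparing two limit measures, as in Lemma \ref{small}, is the method of Ullmo and Zhang \cite{Zh}.

\section{Polylogarithms on a variety}\label{Poly}

In this section we extend the notion of a cycle from points to varieties, and from integer to real coefficients.

\subsection{Cycles and identities}
Let $Y:=(\mathbb{A}^1\setminus\{0,1\})^N$, with coordinates $z_i$, and put $w_i:=1-z_i$. By a \emph{variety} we mean an irreducible closed subvariety $V\subset Y$ over $\Qb$, possibly a point. We denote by $V^\sigma$ its conjugate under $\sigma\in G$, and by $\overline V$ its closure in $(\PP^1)^N$. A sequence in $V(\Qb)$ is \emph{generic} if each proper closed subset of $V$ contains only finitely many of its terms.

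Let $M=M_V$ be the group generated by the $z_i$ and $w_i$ in $\Qb(V)^*$ modulo roots of unity. It is free of finite rank. Put
\[
X=X_V:=M\otimes\R,\qquad\qquad T=T_V:=\mathrm{Hom}(M,\R),
\]
and fix Euclidean norms on these dual spaces. We identify $M_{V^\sigma}$ with $M_V$. If $V'\subset V$, then $M_{V'}$ is a quotient of $M_V$, so $T_{V'}\subset T_V$. For $\chi\in X$ we define $\log|\chi|$, $d\arg\chi$ and $d\log\chi$ by linearity.

For $a\in\R^N$ and $\phi,\psi\in T$, define
\begin{gather*}
\phi a:=\big(\phi(z_i)a_i\big)_i\in\R^N,\qquad\qquad \LL_l(a,x):=\sum_ia_i\LL_l\big(z_i(x)\big),\\
\omega_a(\phi,\psi):=\sum_ia_i\big(\phi(z_i)\psi(w_i)-\phi(w_i)\psi(z_i)\big).
\end{gather*}
For a subspace $H\subset T$, we let $H^qa$ be the span of all $\phi_1\cdots\phi_qa$ with $\phi_s\in H$. Products of different subspaces have the analogous meaning. Expanding gives
\begin{equation}\label{cyclic}
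\omega_{\phi a}(\psi,\psi')+\omega_{\psi a}(\psi',\phi)+\omega_{\psi'a}(\phi,\psi)=0.
\end{equation}
A tangent vector $\partial$ at a smooth point of $V(\C)$ defines the element $\chi\mapsto d\log\chi(\partial)$ of $T\otimes\C$. In the same way, a derivation of $\C(V)$ defines an element of $T\otimes\C(V)$. Since $d\log z_i\wedge d\log w_i=0$, in both cases
\begin{equation}\label{Steinberg}
\omega_a(\partial,\partial')=0.
\end{equation}

For $m\ge2$, let $I_m(V)$ be the space of $a\in\R^N$ such that
\begin{align}
\omega_b&=0\ \text{ on }T&&(b\in T^{m-2}a),\label{I1}\\
\LL_l(b,\cdot)&=0\ \text{ on }V^\sigma(\C)&&(2\le l\le m,\ \ b\in T^{m-l}a,\ \ \sigma\in G).\label{I2}
\end{align}
Define $A_m(V)\supset I_m(V)$ in the same way, omitting $l=m$ in \eqref{I2}. Then
\begin{equation}\label{recursion}
A_m(V)=\big\{a\in\R^N\,\big|\ Ta\subset I_{m-1}(V)\big\}\qquad\qquad(m\ge3).
\end{equation}
If $V'\subset V$, then $I_m(V)\subset I_m(V')$ and $A_m(V)\subset A_m(V')$. For a point $P=(z_i)\in Y(\Qb)$, the sum \eqref{xi} is a cycle if and only if $n=(n_i)\in A_m(P)$. With $d\sigma$ the Haar probability measure on $G$, put
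\begin{equation}\label{rho}
\rho_l(a,P):=\int_G|\LL_l(a,\sigma P)|\,d\sigma,\qquad\text{so that}\qquad\rho_m(n,P)=\frac{\|l_m(\xi)\|_1}{[F:\Q]}.
\end{equation}

\subsection{The differential equation}
On $V^\sigma(\C)$ we have the $T$-valued function $u\colon\chi\mapsto\log|\chi|$, and on the smooth locus the $T$-valued $1$-form $\theta\colon\chi\mapsto d\arg\chi$. In this notation the standard formula for $d\LL_l$ \cite{Za} \cite[\S2]{Go} reads
\begin{align}
d\LL_2(b)&=\omega_b(u,\theta),\label{d2}\\
d\LL_l(b)&=\pm\LL_{l-1}(\theta\, b)+\sum_{s=2}^{l-2}c_{l,s}\,\LL_{l-s}(u^{s-1}du\ b)+c_l\,\omega_{u^{l-2}b}(u,du)\qquad(l\ge3).\label{dl}
\end{align}
The $c_{l,s}$ and $c_l$ are rational constants whose values we shall not need.

\begin{lemma}\label{basic}
{\rm(a)} If $a\in A_m(V)$, then $\LL_m(a,\cdot)$ is constant on each $\overline V{}^\sigma(\C)$.

{\rm(b)} If $a$ satisfies \eqref{I1}, and each function in \eqref{I2} has at least one zero on $\overline V{}^\sigma(\C)$, then $a\in I_m(V)$.

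{\rm(c)} The subspaces $A_m(V)$ and $I_m(V)$ of $\R^N$ are defined over $\Q$.
\end{lemma}
\begin{proof}
(a) By \eqref{d2} and \eqref{dl} the differential vanishes on the smooth locus of $V^\sigma(\C)$, which is connected and dense in $\overline V{}^\sigma(\C)$.

(b) By \eqref{I1}, $T^{m-2}a\subset A_2(V)$. If $T^{m-l}a\subset A_l(V)$, then (a) gives $T^{m-l}a\subset I_l(V)$. For $l<m$, \eqref{recursion} then gives $T^{m-l-1}a\subset A_{l+1}(V)$. Induct on $l$.

(c) Clearly $A_2(V)$ is defined over $\Q$. By \eqref{recursion} it suffices to pass from $A_m(V)$ to $I_m(V)$. Choose $P\in V(\Qb)$. By (a), $I_m(V)$ is the kernel of $a\mapsto\big(\LL_m(a,\sigma P)\big)_\sigma$ on $A_m(V)$. The integer vectors of $A_m(V)$ give cycles at $P$, so by \cite{BD} \cite{dJ} and \cite{Bo} their images lie in the $\Q$-span of a discrete group. Hence the map has the same rank over $\Q$ as over $\R$.
\end{proof}

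\section{Isotropic subspaces}\label{Iso}

Fix $m\ge2$, $a\in\R^N$ and a variety $V$ of positive dimension, and let $E:=\C(V)$. We call a subspace $H\subset T$ \emph{isotropic} if
\[
\omega_b(H,H)=0\qquad\qquad(b\in H^{m-2}a).
\]
We call $H$ \emph{transverse} if the forms $d\log\chi$, for $\chi$ in the annihilator $H^\perp\subset X$, span $\Omega^1_{E/\C}$ over $E$. Our aim in this section is to describe $V$ when it has an isotropic subspace $H$ which is not transverse.

Given such an $H$, let $\F\ne0$ be the space of $\C$-derivations of $E$ killed by $d\log\chi$ for all $\chi\in H^\perp$. The field $E_0$ of constants of $\F$ is a proper subfield of $E$, algebraically closed in $E$. Let $M_0\subset M$ be the subgroup of elements lying in $E_0$, and let $U:=M_0^\perp\subset T$. An element of $E^*$ lies in $E_0$ if and only if it is a unit at every prime divisor $v$ of $E/E_0$. Therefore these valuations $v$, restricted to $M$, span $U$. Let $\D\supset\F$ be the space of all derivations of $E/E_0$, regarded as a subspace of $U_E:=U\otimes_\R E$.

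\begin{lemma}\label{Ax}
If $W\subset U$ is a subspace such that $\F\subset W_E$, then $\D+W_E=U_E$.
\end{lemma}
\begin{proof}
Let $\chi_1,\dots,\chi_s\in W^\perp$ give a basis of the dual of $U/W$. We must show that the $d\log\chi_i$ are linearly independent in $\Omega^1_{E/E_0}$. If not, take a shortest relation $\sum f_i\,d\log\chi_i=0$, say with $f_1=1$. Each $d\log\chi_i$ is closed and vanishes on $\F$, so its Lie derivative along any $\partial\in\F$ is zero. Thus $\sum(\partial f_i)\,d\log\chi_i=0$, and by minimality all $f_i\in E_0$. Taking residues at a prime divisor $v$ of $E/E_0$ gives $\sum f_i\,v(\chi_i)=0$. Hence $\sum f_i\,\phi(\chi_i)=0$ for all $\phi\in U$, contrary to the choice of the $\chi_i$.
\end{proof}

Let $\pi\colon V\to\mathbb{G}_{\mathrm m}^{\operatorname{rank}M_0}$ be given by monomials in the $z_i$ and $w_i$ which represent a basis of $M_0$.

\begin{proposition}\label{fibration}
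Suppose $H$ is isotropic and not transverse. Then:
\begin{enumerate}
\item[(i)] $\omega_b(U,T)=0$ for all $b\in T^{m-2}a$. If $m\ge3$, then $Ua\subset I_{m-1}(V)$.
\item[(ii)] If $P,Q\in V(\Qb)$ lie on the same irreducible component of a fibre of $\pi$, then $\LL_l(b,\sigma P)=\LL_l(b,\sigma Q)$ for $2\le l\le m$, $b\in T^{m-l}a$ and $\sigma\in G$.
\item[(iii)] Some proper closed subset $V'\subset V$ meets every irreducible component of every fibre of $\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $H_0:=H\cap U$, so that $\F=\D\cap(H_0)_E$. We first show, for any $b\in\R^N$, that
\begin{equation}\label{star}
\omega_b(H_0,H_0)=0\qquad\Longrightarrow\qquad\omega_b(U,T)=0.
\end{equation}
By Lemma \ref{Ax}, $U_E=\D+(H_0)_E$. The form $\omega_b$ vanishes on each summand, using \eqref{Steinberg} for the first. So their intersection $\F$ lies in $W_E$, where $W$ is the kernel of the restriction of $\omega_b$ to $U$. A second application of Lemma \ref{Ax} gives $U_E=\D+W_E$, whence $\omega_b(U,U)=0$.

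Now let $v$ be a prime divisor of $E/E_0$. The element $\omega_b(v,\cdot)\in X$ is killed by $U$, so it lies in $M_0\otimes\R$. It is also a real combination of the monomials $w_i^{v(z_i)}z_i^{-v(w_i)}$. As $z_i+w_i=1$, each of these is a unit at $v$ with residue $\pm1$. An element of $E_0$ with residue $\pm1$ equals $\pm1$, so these monomials generate a subgroup of $M$ meeting $M_0$ trivially. The real spans of the two subgroups then meet trivially as well. Thus $\omega_b(v,\cdot)=0$, proving \eqref{star}.

We prove by induction on $q\le m-2$ that $\omega_b(U,T)=0$ for $b\in T^qH_0^{m-2-q}a$. For $q=0$ this follows from \eqref{star}, as $H$ is isotropic. For $q\ge1$, take $b=\phi b'$ with $\phi\in T$ and $b'\in T^{q-1}H_0^{m-2-q}a$. If $\psi,\psi'\in H_0$, then \eqref{cyclic} and the inductive hypothesis give
\[
\omega_{\phi b'}(\psi,\psi')=-\omega_{\psi b'}(\psi',\phi)-\omega_{\psi'b'}(\phi,\psi)=0.
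\]
So \eqref{star} applies to $b$. The case $q=m-2$ is the first claim in (i).

Let $m\ge3$. Using \eqref{cyclic} once more, $\omega_b=0$ on $T$ for $b\in T^{m-3}Ua$. An element of $M$ algebraic over $\Qb(M_0)$ lies in $M_0$, so $U$ is also spanned by the prime divisors $v$ of $\Qb(V)/\Qb(M_0)$. Given such a $v$, let $x\in\overline V(\Qb)$ lie on its centre. Then $z_i(x)\in\{0,\infty\}$ whenever $v(z_i)\ne0$. Hence $\LL_l(b,\sigma x)=0$ for all $b\in T^{m-1-l}(va)$, and Lemma \ref{basic}(b) gives $va\in I_{m-1}(V)$. This proves (i).

Along a fibre of $\pi$, or of a conjugate of $\pi$, the forms $du$ and $\theta$ take values in $U$. By (i), every term on the right of \eqref{d2} and \eqref{dl} then vanishes. This proves (ii).

Since $E$ is transcendental over $E_0$, every component $Z$ of a fibre has positive dimension. By B\'ezout's theorem its degree in $\mathbb{A}^N$ is at most some $d$ independent of $Z$. Choose $z_i$ non-constant on $Z$, and an irreducible curve in $Z$ of degree at most $d$ on which $z_i$ is non-constant. The smooth complete model of this curve has at most $d':=(2N+1)d$ points not lying over $Y$. So $z_i$ takes on $Z$ one of the values $2,3,\dots,d'+2$. Let $V'$ be the locus where some $z_i$ which is non-constant on $V$ takes one of these values.
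\end{proof}

\section{Equidistribution}\label{Equi}

We now turn to Galois orbits. Let $P\in V(\Qb)$ have coordinates in a number field $F$. For a place $v$ of $F$, let $d_v:=[F_v:\Q_v]/[F:\Q]$ and define $u_v=u_v(P)\in T$ by $u_v(\chi):=\log|\chi(P)|_v$. Put $h(P):=\max_ih(z_i(P))$ and
\[
h_\chi(P):=\sum_vd_v\max\big(0,u_v(\chi)\big)=\frac12\sum_vd_v|u_v(\chi)|\qquad\qquad(\chi\in X).
\]
For $\chi\in M$ this is the Weil height of $\chi(P)$. It is a seminorm in $\chi$, vanishing on $T_P^\perp$. With implied constants depending only on $V$,
\begin{equation}\label{Lip}
\sum_vd_v\|u_v\|\ll1+h(P),\qquad\qquad h_\chi(P)\ll\|\chi\|\big(1+h(P)\big).
\end{equation}
Let $X_{\mathrm c}\subset X$ be the span of the constant functions in $M$. On $X_{\mathrm c}$ the seminorm $h_\chi(P)$ is independent of $P$, and it is a norm by Dirichlet's $S$-unit theorem.

\subsection{The limit measure}
We use two results of Yuan and Zhang \cite[\S\S5.3--5.4]{YZ}. Let $\overline L$ be a nef adelic line bundle on a quasi-projective variety of dimension $r$ over a number field, and suppose that its geometric degree $\widetilde L^r$ is positive.
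\begin{enumerate}
\item[(YZ1)] For any adelic line bundle $\overline L{}'$, we have $h_{\overline L{}'}\ll1+h_{\overline L}$ on a dense open subset.
\item[(YZ2)] If $h_{\overline L}$ tends to $0$ along a generic sequence, then at each archimedean place the Galois orbits equidistribute for the probability measure $c_1(\overline L)^r/\widetilde L^r$.\footnote{\ The equidistribution theorem asks that $h_{\overline L}$ tend to the height of the variety. That height is $0$ here, by nefness and the fundamental inequality of \cite[\S5.3]{YZ}.}
\end{enumerate}
Let $r:=\dim V\ge1$, and let $V$ be defined over the totally imaginary number field $K$.

\begin{lemma}\label{YZ}
Let $\chi_1,\dots,\chi_r\in X$ satisfy $\nu:=d\log\chi_1\wedge\cdots\wedge d\log\chi_r\ne0$ on $V$.

{\rm(a)} We have $h\ll1+\sum_ih_{\chi_i}$ on a dense open subset of $V$.

{\rm(b)} Suppose $\sum_ih_{\chi_i}(P_k)\to0$ along a generic sequence. For $\sigma\in G$, let $\Sigma_\sigma$ be the set of smooth points of $V^\sigma(\C)$ at which $\nu\ne0$ and all $\log|\chi_i|=0$. Then $\Sigma_\sigma$ is a non-empty real $r$-manifold, and the sets $\sigma\Gal(\Qb/K)P_k$ equidistribute for a probability measure $\mu_\sigma$ on $\Sigma_\sigma$ proportional to $|\nu|$.
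\end{lemma}
\begin{proof}
We work on the smooth locus of $V$. For $\chi\in M\otimes\Q$, the Green functions $\log^+|\chi|_v$ define a nef model adelic line bundle, a rational multiple of a pull-back of $\mathcal O(1)$ on $\PP^1$ with its canonical metric. We have
\[
\big|\log^+|\chi|_v-\log^+|\chi'|_v\big|\ll\|\chi-\chi'\|\sum_i\Big(\big|\log|z_i|_v\big|+\big|\log|w_i|_v\big|\Big),
\]
and the last sum is dominated by the Green function of a boundary divisor. Taking limits in the boundary topology, we obtain a nef adelic line bundle $\overline L$ with Green functions $\sum_i\log^+|\chi_i|_v$ and height $\sum_ih_{\chi_i}$.

To see that $\widetilde L^r>0$, fix a smooth point $x$ with $\nu(x)\ne0$. There is an $\epsilon>0$ such that, for all $\chi_i'$ close to $\chi_i$, the functions $\log(\chi_i'/\chi_i'(x))$ map a neighbourhood of $x$ isomorphically onto the polydisc of radius $\epsilon$. If all $q\chi_i'\in M$, the map $f\colon V\to\mathbb{G}_{\mathrm m}^r$ given by these $r$ monomials therefore has at least $(q\epsilon/2\pi)^r$ isolated points in its fibre through $x$. So the bundle attached to the $\chi_i'$ has degree $r!\,q^{-r}\deg f\ge r!(\epsilon/2\pi)^r$. In the limit we get $\widetilde L^r>0$. Now (a) is (YZ1).

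By (YZ2) the limit measure in (b) is proportional to the Bedford--Taylor product $\big(dd^c\sum_i\log^+|\chi_i|\big)^r$. This would be zero if $\nu$ vanished identically on $V^\sigma$. So the zero set of $\nu$ is a proper analytic subset, and it carries no mass since the potential is continuous. Off this set the $\log\chi_i$ are local coordinates. In these coordinates $\Sigma_\sigma$ is $(i\R)^r$, and the product is a fixed multiple of Lebesgue measure on it.
\end{proof}

For the rest of this subsection and in \S\ref{two} we assume that
\begin{equation}\label{standing}
H\text{ is transverse},\quad(P_k)\text{ is generic in }V,\quad h_\chi(P_k)\to0\ \text{ for all }\chi\in H^\perp.
\end{equation}
We choose $\chi_1,\dots,\chi_r\in H^\perp$ with $\nu\ne0$, and keep the notation of Lemma \ref{YZ}. By part (a) of that lemma, $h(P_k)$ is bounded.

\begin{lemma}\label{small}
If $\chi\in X$ and $h_\chi(P_k)\to0$, then $\chi$ lies in the span of $\chi_1,\dots,\chi_r$.
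\end{lemma}
\begin{proof}
Write $d\log\chi=\sum_if_i\,d\log\chi_i$ with $f_i\in\C(V)$. Fix $i$, and a real $t\ne0$ such that $1+tf_i\ne0$. Replacing $\chi_i$ by $\chi_i+t\chi$ multiplies $\nu$ by $1+tf_i$. Lemma \ref{YZ} applies to both choices, and the limit measure is the same. Comparing supports, $\log|\chi|=0$ on $\Sigma_1$. Restricting to $\Sigma_1$ we get $d\arg\chi=\sum_sf_s\,d\arg\chi_s$, so $f_i$ is real there. Comparing densities, $|1+tf_i|$ is constant on $\Sigma_1$. Thus $f_i$ takes at most two values on the Zariski dense set $\Sigma_1$, and so is a real constant.

Therefore $\chi':=\chi-\sum_if_i\chi_i$ lies in $X$ and has $d\log\chi'=0$. Taking residues shows that $\chi'\in X_{\mathrm c}$. As $h_{\chi'}(P_k)\to0$, we conclude that $\chi'=0$.
\end{proof}

In particular the $\chi_i$ form a basis of $H^\perp$. Hence at every $x\in\Sigma_\sigma$,
\begin{equation}\label{split}
u\in H,\qquad du(T_x\Sigma_\sigma)\subset H,\qquad T=H\oplus\theta(T_x\Sigma_\sigma),\qquad T\otimes\C=(H\otimes\C)\oplus T_xV^\sigma,
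\end{equation}
where $T_x$ denotes the tangent space at $x$.

\subsection{Weight two}\label{two}
We shall need Liouville's inequality without its usual term $\log2$.

\begin{lemma}\label{Bilu}
For every $\delta>0$ there are $\epsilon>0$, $R>1$ and a finite set $\mathcal E\supset\{0,1\}$ such that
\[
\sum_vd_v\log^+\frac1{R_v|\beta-1|_v}\le\delta\qquad\qquad\big(\beta\in\Qb\setminus\mathcal E,\ \ h(\beta)\le\epsilon\big),
\]
where $R_v:=R$ for archimedean $v$ and $R_v:=1$ for finite $v$.
\end{lemma}
\begin{proof}
By the product formula the sum equals
\[
\sum_vd_v\log\max\big(|\beta-1|_v,R_v^{-1}\big)=h(\beta)+\int_Gf_R(\sigma\beta)\,d\sigma,
\]
where $f_R(x):=\log\max(|x-1|,R^{-1})-\log^+|x|$ is bounded and continuous. For large $R$ the mean of $f_R$ over the unit circle is less than $\delta/2$. By Bilu's theorem \cite{Bi}, the conjugates of any sequence of distinct algebraic numbers whose heights tend to $0$ equidistribute on that circle. The lemma follows.
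\end{proof}

\begin{proposition}\label{weight2}
Assume \eqref{standing}. Let $b\in\R^N$ satisfy $\omega_b(H,H)=0$, and suppose that $\LL_2(b,\cdot)$ vanishes on every $\Sigma_\sigma$. Then $\omega_b=0$ on $T$.
\end{proposition}
\begin{proof}
Write $\Omega(\phi):=\omega_b(\phi,\cdot)\in X$ and $u_v:=u_v(P_k)$. We shall prove that
\begin{equation}\label{claim}
\sum_vd_v\|\Omega(u_v)\|\to0\qquad\qquad(k\to\infty).
\end{equation}
Granting this, for each $\psi\in T$ the element $\chi:=\Omega(\psi)$ has $h_\chi(P_k)\to0$. By Lemma \ref{small} it lies in $H^\perp$. Thus $\omega_b(T,H)=0$, and the proposition follows from \eqref{Steinberg} and the last decomposition in \eqref{split}.

Given a large number $\Lambda$, call a place $v$ \emph{deep} if it is finite with $u_v\ne0$, or archimedean with $\|u_v\|\ge\Lambda$. On $\Sigma_\sigma$ we have $\omega_b(u,\theta)=0$ by \eqref{d2}, and $\omega_b(u,H)=0$ since $u\in H$. By \eqref{split}, $\Omega(u)=0$ on $\Sigma_\sigma$. Equidistribution now shows that, for each fixed $\Lambda$, the places which are not deep contribute $o(1)$ to \eqref{claim}.

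For $\phi\in T$, let $g(\phi)$ be the maximum over $i$ of the difference between the two largest of the numbers $0,\phi(z_i),\phi(w_i)$. Since $z_i+w_i=1$, we have $g(u_v)=0$ for finite $v$ and $g(u_v)\le\log2$ for archimedean $v$. Fix $\gamma>0$ and consider the compact set
\[
\mathcal K:=\big\{\phi\in H\,\big|\ \|\phi\|=1,\ \ g(\phi)=0,\ \ \|\Omega(\phi)\|\ge\gamma\big\}.
\]

Let $\phi\in\mathcal K$, and let $J$ be the set of $i$ with $\big(\phi(z_i),\phi(w_i)\big)\ne(0,0)$. For $i\in J$ this pair is $(-t_i,0)$, $(0,-t_i)$ or $(t_i,t_i)$ for some $t_i>0$. In these three cases put $e_i:=w_i$, $z_i$ or $-w_i/z_i$, respectively. Then $1-e_i$ is $z_i$, $w_i$ or $1/z_i$, and
\[
\phi(1-e_i)=-t_i,\qquad\qquad\Omega(\phi)=\sum_{i\in J}\pm b_it_i\,e_i\quad\text{in }X.
\]
So there are $t>0$ and an open neighbourhood $O_\phi$ of $\phi$ in the unit sphere such that
\begin{equation}\label{close}
|1-e_i(P_k)|_v\le\exp(-t\|u_v\|)\qquad\qquad\big(i\in J,\ \ u_v/\|u_v\|\in O_\phi\big).
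\end{equation}

We claim that for any $\delta>0$, and $\Lambda$ large enough,
\begin{equation}\label{cone}
\limsup_{k\to\infty}\sum_{\substack{v\ \mathrm{deep}\\ u_v/\|u_v\|\in O_\phi}}d_v\|u_v\|\le\frac{2\delta}t.
\end{equation}
Take $\epsilon$, $R$ and $\mathcal E$ from Lemma \ref{Bilu}. The element $\chi:=\Omega(\phi)$ is non-zero and lies in $H^\perp$, so $h_\chi(P_k)\to0$ and $\chi\notin X_{\mathrm c}$. By Dirichlet's approximation theorem there are an integer $q\ge1$ and a monomial $e=\prod_{i\in J}e_i^{q_i}$ with $\|e-q\chi\|$ as small as we wish. We take it smaller than $\dist(\chi,X_{\mathrm c})$, so that $e$ is non-constant and $e(P_k)\notin\mathcal E$ for large $k$. By \eqref{Lip} and the boundedness of $h(P_k)$, we can also arrange that $h(e(P_k))\le\epsilon$ for large $k$. If $\Lambda$ is large in terms of $R$, $t$ and the $q_i$, then \eqref{close} gives
\[
R_v|e(P_k)-1|_v\le\exp(-t\|u_v\|/2)
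\]
at every place occurring in \eqref{cone}. So \eqref{cone} follows from Lemma \ref{Bilu}.

Cover $\mathcal K$ by finitely many $O_\phi$, with union $O$. By \eqref{cone}, for $\Lambda$ and $k$ large, the deep places with $u_v/\|u_v\|\in O$ contribute at most $\gamma$ to \eqref{claim}. By \eqref{Lip}, the places with $\|\Omega(u_v)\|\le\gamma\|u_v\|$ contribute $\ll\gamma$. Finally, the unit vectors $\psi\notin O$ with $\|\Omega(\psi)\|\ge\gamma$ form a compact set disjoint from $\mathcal K$. On this set $\dist(\psi,H)+g(\psi)\ge2\kappa$ for some $\kappa>0$. If $\Lambda\ge(\log2)/\kappa$, each remaining deep place therefore has $\kappa\|u_v\|\le\dist(u_v,H)$. These places contribute $o(1)$, because
\[
\sum_vd_v\dist(u_v,H)\ll\sum_ih_{\chi_i}(P_k)\to0.
\]
As $\gamma$ was arbitrary, \eqref{claim} is proved.
\end{proof}

\subsection{All weights}
We can now drop the assumption of transversality.

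\begin{proposition}\label{key}
Let $m\ge2$ and $a\in\R^N$, let $(P_k)$ be generic in a variety $V$, and let $H\subset T$ be isotropic. Suppose that $h_\chi(P_k)\to0$ for all $\chi\in H^\perp$, and that
\begin{equation}\label{rhosmall}
\rho_l(b,P_k)\to0\qquad\qquad(2\le l\le m,\ \ b\in H^{m-l}a).
\end{equation}
Then $a\in I_m(V)$.
\end{proposition}
\begin{proof}
We induct on $\dim V$. If $V$ is a point, then $X=X_{\mathrm c}$. So $H=T$, and the hypotheses say that $a\in I_m(V)$.

Suppose next that $H$ is transverse. Let $W_q^d$ be the span of the vectors $\phi_1\cdots\phi_da$, where $\phi_s\in T$ and at most $q$ of the $\phi_s$ lie outside $H$. We prove by induction on $q$ that
\begin{equation}\label{Sq}
\begin{aligned}
\omega_b(H,H)&=0&&(b\in W_q^{m-2}),\\
\LL_l(b,\cdot)&=0\ \text{ on every }\Sigma_\sigma\qquad&&(2\le l\le m,\ \ b\in W_q^{m-l}).
\end{aligned}
\end{equation}
For $q=0$ this follows from isotropy, \eqref{rhosmall} and Lemma \ref{YZ}(b). Assume \eqref{Sq} for $q$. By Proposition \ref{weight2}, $\omega_b=0$ on all of $T$ for $b\in W_q^{m-2}$. If $b'\in W_q^{m-3}$ and $\phi\in T$, then \eqref{cyclic} gives $\omega_{\phi b'}(H,H)=0$. This is the first line of \eqref{Sq} for $q+1$.

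For the second line, let $3\le l\le m$ and $b\in W_q^{m-l}$, and restrict \eqref{dl} to $\Sigma_\sigma$. There $u$ and $du$ take values in $H$. So by \eqref{Sq} the left side vanishes, as do all terms on the right except the first. Hence $\LL_{l-1}(\theta\,b)=0$ on $\Sigma_\sigma$. By \eqref{Sq} we also have $\LL_{l-1}(\phi b)=0$ there for $\phi\in H$. In view of \eqref{split}, the same holds for all $\phi\in T$. This completes the induction on $q$. Taking $q=m-2$, we obtain $a\in I_m(V)$ from Proposition \ref{weight2} and Lemma \ref{basic}(b).

Finally suppose that $H$ is not transverse, and let $M_0$, $U$, $\pi$ and $V'$ be as in Proposition \ref{fibration}. Choose $Q_k\in V'(\Qb)$ on the same component of a fibre as $P_k$. After passing to a subsequence, $(Q_k)$ is generic in a variety $V_1\subsetneq V$. Since $\pi(Q_k)=\pi(P_k)$ and $(P_k)$ is generic in $V$, the group $M_0$ injects into $M_{V_1}$. Dually, $T=T_{V_1}+U$.

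Put $H_1:=(H+U)\cap T_{V_1}$. Its annihilator in $X_{V_1}$ is the image of $H^\perp\cap(M_0\otimes\R)$, and for $\chi$ in the latter space $h_\chi(Q_k)=h_\chi(P_k)\to0$. By Proposition \ref{fibration}(i) and (ii), $H_1$ is isotropic and \eqref{rhosmall} holds for $H_1$ and $(Q_k)$. By induction, $a\in I_m(V_1)$. Since $T=T_{V_1}+U$, Proposition \ref{fibration}(i) shows that $a$ satisfies \eqref{I1} for $V$, and that the functions in \eqref{I2} vanish on $V_1^\sigma(\C)$. Lemma \ref{basic}(b) again gives $a\in I_m(V)$.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

The following lemma says that a general point of $V$ of bounded height satisfies no identities, even approximately, beyond those valid on all of $V$.

\begin{lemma}\label{generic}
Given $m\ge2$, $B>0$ and a variety $V$, there are $c_V>0$ and a proper closed subset $V'\subset V$ such that
\begin{equation}\label{lower}
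\rho_m(a,P)\ge c_V\dist\big(a,I_m(V)\big)
\end{equation}
for all $P\in(V\setminus V')(\Qb)$ with $h(P)\le B$ and all $a\in A_m(P)$. In particular, $I_m(P)=I_m(V)$ for these $P$.
\end{lemma}
\begin{proof}
Suppose not. As $V$ has only countably many closed subsets over $\Qb$, we can find a generic sequence $(P_k)$ with $h(P_k)\le B$, and $a_k\in A_m(P_k)$ violating \eqref{lower} with the constant $1/k$. Since $I_m(V)\subset I_m(P_k)$, we may assume that $a_k$ is a unit vector orthogonal to $I_m(V)$. Then $\rho_m(a_k,P_k)\to0$. Passing to a subsequence, $a_k$ tends to a unit vector $a\perp I_m(V)$, and $T_{P_k}$ tends to a subspace $H$ in a Grassmannian of $T$.

Each $\chi\in H^\perp$ is a limit of elements of $T_{P_k}^\perp$, so $h_\chi(P_k)\to0$ by \eqref{Lip}. Each $b\in H^{m-l}a$ is a limit of vectors $b_k\in T_{P_k}^{m-l}a_k$. Since $a_k\in A_m(P_k)$ and the $\LL_l$ are bounded, it follows that $H$ is isotropic and that \eqref{rhosmall} holds. Proposition \ref{key} gives $a\in I_m(V)$, a contradiction.
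\end{proof}

Apply the lemma to $Y$ in weight $m$, and also in weight $m-1$ if $m\ge3$. Then apply it to the components of the exceptional sets, and so on. The dimension drops at each step. We obtain a finite list of varieties, depending only on $m$, $N$ and $B$, with the following property. Each $P\in Y(\Qb)$ with $h(P)\le B$ lies on some $V$ in the list for which \eqref{lower} holds at $P$, and for which
\begin{equation}\label{same}
I_{m-1}(P)=I_{m-1}(V)\qquad\qquad(\text{if }m\ge3).
\end{equation}
In the next two proofs $P:=(z_i)$ and $n:=(n_i)$ come from the given cycle $\xi$, and $V$ is chosen in this way. Implied constants depend only on $m$, $N$ and $B$.

\begin{proof}[Proof of Theorem \ref{coeff}]
By Lemma \ref{basic}(c), we can fix a decomposition $\Z^N=\big(I_m(V)\cap\Z^N\big)\oplus\Gamma$, and $\Gamma\otimes\R$ meets $I_m(V)$ trivially. Let $n'$ be the component of $n$ in $\Gamma$. Then $n-n'\in I_m(P)$, so $n'$ gives a cycle with the same regulator as $\xi$. By \eqref{lower},
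\begin{equation}\label{nbound}
\|n'\|\ll\dist\big(n',I_m(V)\big)\ll\rho_m(n,P).
\end{equation}
In view of \eqref{rho}, this is the theorem.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Both sides of \eqref{main} depend only on the regulator of $\xi$, so we may replace $n$ by $n'$. Then $n\ne0$, and by \eqref{nbound} it suffices to prove that
\begin{equation}\label{degree}
D(\xi)\ll\|n\|^N.
\end{equation}
By Lemma \ref{basic}(c), we can fix vectors $\lambda^{(1)},\dots,\lambda^{(s)}\in\Z^N$ spanning the orthogonal complement of $I_{m-1}(V)$. Consider the monomials
\[
f_t:=\prod_{i=1}^Nz_i^{\lambda_i^{(t)}n_i}\qquad\qquad(1\le t\le s).
\]
For $\phi\in T_V$, the number $\phi(f_t)$ is the dot product of $\lambda^{(t)}$ with $\phi n$. Thus
\begin{equation}\label{ft}
\phi n\in I_{m-1}(V)\qquad\Longleftrightarrow\qquad\phi(f_t)=0\quad(1\le t\le s).
\end{equation}
As $\xi$ is a cycle, \eqref{recursion} and \eqref{same} give $T_Pn\subset I_{m-1}(V)$. By \eqref{ft}, each $\zeta_t:=f_t(P)$ is a root of unity.

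Let $Z\subset V$ be the closed set given by the equations $f_t=\zeta_t$. It is defined over $K\Qab$, where $K$ is a fixed number field of definition of $V$. After clearing denominators the equations have degree $\ll\|n\|$. By B\'ezout's inequality, $Z$ has $\ll\|n\|^{\dim V}$ irreducible components.

Let $Z_0$ be a component containing $P$. Every $\phi\in T_{Z_0}$ kills the $f_t$, so \eqref{ft} gives $T_{Z_0}n\subset I_{m-1}(V)\subset I_{m-1}(Z_0)$. Hence $n\in A_m(Z_0)$. By Lemma \ref{basic}(a), $\LL_m(n,\cdot)$ is constant on each $Z_0^\sigma(\C)$. If $\tau\in\Gal(\Qb/K\Qab)$ stabilizes $Z_0$, then $\sigma\tau P$ and $\sigma P$ both lie on $Z_0^\sigma$, so $\LL_m(\sigma\tau\xi)=\LL_m(\sigma\xi)$ for all $\sigma\in G$. Therefore $D(\xi)$ is at most $[K:\Q]$ times the number of components of $Z$. This proves \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wedge}]
For $\sigma\colon F\to\C$ let $y_\sigma:=\big(\LL_m(\sigma\xi_i)\big)_{i\le j}\in\R^j$. The body $\mathcal B:=\{x\in\R^j\mid\sum_\sigma|x\cdot y_\sigma|\le1\}$ is polar to the zonotope $\sum_\sigma[-y_\sigma,y_\sigma]$. The volume of the zonotope is $2^j\Delta$, where $\Delta$ is the $1$-norm of the wedge. Mahler's inequality for polar bodies gives $2^j\Delta\vol(\mathcal B)\ge4^j/(j!)^2$. Theorem \ref{coeff} and Minkowski's theorem give $(c'[F:\Q])^j\vol(\mathcal B)\le2^j$. Dividing, we obtain the corollary.
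\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may fix $N$ and $a=n\in\Z^N$. Call $P\in Y(\Qb)$ a cycle point if $n\in A_m(P)$. Since $\rho_m(n,P)$ is bounded, the Main Theorem reduces us to showing that every cycle point has the same regulator as a cycle point of bounded height. We prove this for the cycle points on a variety $V$, by induction on $\dim V$. The case of a point is trivial.

Suppose $T_V$ has an isotropic subspace which is not transverse, and use the notation of Proposition \ref{fibration}. Given a cycle point $P$, choose $Q\in V'(\Qb)$ on the same component of a fibre. The elements of $M_0$ take the same values at $P$ and $Q$, so $T_P+U=T_Q+U$. By parts (i) and (ii) of the proposition, $Q$ is a cycle point with the same regulator as $P$. Now apply the inductive hypothesis to the components of $V'$.

Otherwise all isotropic subspaces are transverse. It is then enough to show that the cycle points outside some proper closed subset have bounded height. If not, there is a generic sequence of cycle points with $h(P_k)\to\infty$, and we may assume that $T_{P_k}$ tends to a subspace $H$. This $H$ is isotropic, hence transverse. By \eqref{Lip}, $h_\chi(P_k)=o\big(h(P_k)\big)$ for all $\chi\in H^\perp$. This contradicts Lemma \ref{YZ}(a).
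\end{proof}

It remains to justify the examples in the Introduction. They also show that for $m=3$, $N$ even and $B\ge2\log2$, the exponent $1/N$ in \eqref{main} cannot be replaced by any number larger than $2/N$.

\begin{lemma}\label{Siegel}
For a large prime $p$, let $\varepsilon_p^p-\varepsilon_p+1=0$ and $\xi_p:=p[\varepsilon_p]+[1-\varepsilon_p]$.

{\rm(a)} Both $\varepsilon_p$ and $1-\varepsilon_p$ have height at most $2\log2$. The sums $[\varepsilon_p]$ and $\xi_p$ are cycles of weights $2$ and $3$, each with $D=p$. Over $\Q(\varepsilon_p)$, their regulators have $1$-norms of order $p$ and $p^2$.

{\rm(b)} Fix $r$, and let $p_1,\dots,p_r$ be distinct large primes in $[p,2p]$. Then the cycle $\xi:=\sum_i\xi_{p_i}$ has $N=2r$ terms, $D(\xi)\ge p^r$, and $\|l_3(\xi)\|_1\ll p\,[F:\Q]$.
\end{lemma}
\begin{proof}
From $1-\varepsilon_p=-\varepsilon_p^p$ we get $h(\varepsilon_p)\le(\log2)/(p-1)$, and hence the height bounds. The same relation, together with $\LL_2(1-z)=-\LL_2(z)$, gives the cycle conditions. By Bilu's theorem the conjugates of $\varepsilon_p$ equidistribute on the unit circle, where neither $\LL_2$ nor $\LL_3$ is constant. This gives the orders of the norms, and shows that neither regulator is constant on the conjugates.

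The Galois group of $x^p-x+1$ over $\Q$ is the symmetric group \cite{Os}, so over $\Qab$ it is the alternating group $\mathfrak A_p$. The stabilizer of either regulator is a proper subgroup of $\mathfrak A_p$ containing the maximal subgroup $\mathfrak A_{p-1}$. This proves (a).

In (b), $\Gal(\Qb/\Qab)$ maps onto $\prod_i\mathfrak A_{p_i}$, since the factors are non-isomorphic simple groups. If $\tau$ stabilizes the regulator of $\xi$, then each difference $\LL_3(\sigma\tau\xi_{p_i})-\LL_3(\sigma\xi_{p_i})$ is independent of $\sigma\in\mathfrak A_{p_i}$. It has mean zero, so it vanishes. As in (a), $\tau$ then fixes every $\varepsilon_{p_i}$, and so $D(\xi)=\prod_ip_i$.
\end{proof}

\begin{thebibliography}{CCGLS}
\bibitem[AD]{AD} F. Amoroso and S. David, \emph{Covolumes, unit\'es, r\'egulateur: conjectures de D. Bertrand et F. Rodriguez-Villegas}, Ann. Math. Qu\'e. \textbf{45} (2021), 1--18.
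\bibitem[Ax]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.
\bibitem[BD]{BD} A. Beilinson and P. Deligne, \emph{Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs}, Proc. Sympos. Pure Math. \textbf{55}, Part 2 (1994), 97--121.
\bibitem[Bi]{Bi} Yu. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.
\bibitem[Bo]{Bo} A. Borel, \emph{Cohomologie de $\mathrm{SL}_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{4} (1977), 613--636.
\bibitem[CFS]{CFS} T. Chinburg, E. Friedman and J. Sundstrom, \emph{A case of the Rodriguez Villegas conjecture}, with an appendix by F. Rodriguez Villegas, arXiv:1903.01384.
\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.
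\bibitem[dJ]{dJ} R. de Jeu, \emph{Zagier's conjecture and wedge complexes in algebraic $K$-theory}, Compositio Math. \textbf{96} (1995), 197--247.
\bibitem[DM]{DM} L. DeMarco and N. M. Mavraki, \emph{Elliptic surfaces and intersections of adelic $\R$-divisors}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem[GJ]{GJ} S. Garoufalidis and B. Jeon, \emph{On the trace fields of hyperbolic Dehn fillings}, arXiv:2103.00767.
\bibitem[Go]{Go} A. B. Goncharov, \emph{Explicit regulator maps on polylogarithmic motivic complexes}, arXiv:math/0003086.
\bibitem[Ha]{Ha} P. Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009), 860--886.
\bibitem[Je]{Je} B. Jeon, \emph{Hyperbolic three manifolds of bounded volume and trace field degree II}, arXiv:1409.2069.
\bibitem[Ku]{Ku} L. K\"uhne, \emph{The bounded height conjecture for semiabelian varieties}, Compositio Math. \textbf{156} (2020), 1405--1456.
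\bibitem[NZ]{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.
\bibitem[Os]{Os} H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.
\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.
\bibitem[Za]{Za} D. Zagier, \emph{Polylogarithms, Dedekind zeta functions and the algebraic $K$-theory of fields}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. \textbf{89} (1991), 391--430.
\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. \textbf{147} (1998), 159--165.
\end{thebibliography}

\end{document}
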